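\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Condensation in reference networks with aging and nonlinear preference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the phase diagram of a growing network in which a site of connectivity $k$ and age $\tau$ attracts new links with weight $k^{\epsilon}\tau^{-\alpha}$, for all real $\alpha$ and all $\epsilon\ge0$. We prove that one site captures almost all links if and only if $\epsilon>\max(1,\alpha)$, and we find the asymptotic number of sites of each connectivity in this phase. A power-law distribution of connectivities is possible only on the half-line $\epsilon=1$, $\alpha<1$ found by Dorogovtsev and Mendes. Hence the scale-free line seen in simulations at $\epsilon>1$ is absent in the infinite network. On the boundary $\epsilon=\alpha>1$ the distribution is exponential. Just above it, the time needed for condensation is at least doubly exponential in $1/(\epsilon-\alpha)$.
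\end{abstract}

\maketitle

A basic question in the theory of evolving networks is which rules of growth lead to scaling. For reference networks, where every link goes from a new site to an old one, Barab\'asi and Albert showed that a preference proportional to the connectivity $k$ produces a distribution $P(k)\propto k^{-\gamma}$ \cite{ba}. Two modifications of this rule act in opposite directions.

The first is aging. Dorogovtsev and Mendes \cite{dm} multiplied the preference by $\tau^{-\alpha}$, where $\tau$ is the age of the site. From simulations and an effective medium theory they found $\gamma(\alpha)$ and concluded that scaling survives only for $\alpha<1$. Aging without preference was studied in Ref.~\cite{dkm}. The second is a nonlinear preference $k^\epsilon$. Without aging, it gives a stretched exponential distribution for $\epsilon<1$ and condensation of links on one site for $\epsilon>1$ \cite{krl}. These two statements have been proved \cite{rtv,os,sv}.

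Real citation networks may show both effects. For patents, Cs\'ardi {\it et al.} measured $\epsilon\approx1.19$ and $\alpha\approx1.6$, and suggested that aging prevents condensation \cite{cs}. Hajra and Sen simulated the weight $k^\epsilon\tau^{-\alpha}$ \cite{hs}. They reported that the condensed phase is bounded by a line on which scaling is restored with $\gamma=3$. In our sign convention, their line passes through $\alpha=2.5$, $\epsilon=3$. As far as we know, the boundary has never been derived. Rigorous treatments of aging \cite{ghw} and of condensation \cite{os,il} use branching processes with independent sites. Here the age is the number of sites added later, so that independence is lost.

Can a stronger preference compensate for aging and bring scaling back? We show that it cannot, and we determine what happens instead in the whole plane. No effective medium or continuous approximation is used.

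The network starts from the site $0$. At step $u=1,2,\dots$ the site $u$ is added and linked to one site $s<u$, chosen with probability $w_s(u)/Z_u$, where
\begin{equation}
w_s(u)=k_s(u-1)^\epsilon\,(u-s)^{-\alpha},\qquad Z_u=\sum_{s<u}w_s(u).
\end{equation}
The connectivity $k_s(t)$ is one plus the number of links received by $s$ in the first $t$ steps. A {\it hub} is a site with $k_s(\infty)=\infty$. The network {\it condenses} if $k_s(t)/t\to1$ for some $s$. Put
\begin{equation}
\delta=\epsilon-\max(1,\alpha).
\end{equation}
We write $\Theta(f)$ for a quantity lying between two positive multiples of $f$. Our results are the following, the first being the main one.

(i) {\it If $\delta>0$, then almost surely the network condenses and has exactly one hub. The number $N_j(t)$ of sites with connectivity above $j\ge1$ stays bounded if $j\delta>1$. If $j\delta\le1$, then almost surely $N_j(t)/I_j(t)\to1$, where}
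\begin{equation}\label{I}
I_j(t)=(j!)^\epsilon\sum_{0\le s<u_1<\dots<u_j\le t}\ \prod_{i=1}^j b_{su_i},
\qquad b_{su}=(u-s)^{-\alpha}u^{\alpha-\epsilon}.
\end{equation}
{\it This sum is $\Theta(t^{1-j\delta})$ for $j\delta<1$ and $\Theta(\ln t)$ for $j\delta=1$, with an extra factor $(\ln t)^j$ if $\alpha=1$.}

(ii) {\it If $\delta\le0$ and $\epsilon\ge0$, then almost surely the network does not condense. Let $P_>(k)$ be either the upper or the lower limit, as $t\to\infty$, of the mean fraction of sites with connectivity above $k$. For large $k$,}
\begin{equation}\label{tails}
-\ln P_>(k)=
\begin{cases}
\Theta(\ln k), & \alpha<1,\ \epsilon=1,\\
\Theta(k^{1-\epsilon}), & \alpha<1,\ \epsilon<1,\\
(\alpha-\epsilon)\,k\ln k+O(k), & \alpha\ge1,\ \epsilon<\alpha,\\
\Theta(k), & \alpha\ge1,\ \epsilon=\alpha.
\end{cases}
\end{equation}

(iii) {\it For $\alpha>1$ there are constants $q>1$ and $c,C>0$, depending only on $\alpha$, such that for all $\delta\ge0$ and all sites $s$,}
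\begin{equation}\label{meta}
\Pr[k_s(\infty)>k]\le Ce^{-ck}\qquad\text{whenever } k^{\delta}\le q .
\end{equation}

By Eq.~(\ref{meta}), the largest connectivity is $O(\ln t)$ on the line $\epsilon=\alpha>1$, although it is asymptotic to $t$ everywhere above this line. For small $\delta>0$, the probability that some site exceeds $k_*=\lfloor q^{1/\delta}\rfloor$ by time $t$ is at most $C(t+1)e^{-ck_*}$. So condensation cannot be seen until $\ln\ln t$ is at least of order $1/\delta$.

Let us prepare two tools for the proofs. Below, $\langle\cdot\rangle$ is the mean, and ``w.h.p.'' means with probability tending to one as $t\to\infty$. The positive constants $c,C$ may change from line to line and may depend on the exponents and on other fixed parameters. The connectivity entering a weight never exceeds the age. Also,
\[
Z_u\ge H_u\equiv\sum_{\tau=1}^u\tau^{-\alpha}\ge1,
\]
and the sites with connectivity at most $J$ have total weight at most $J^\epsilon H_u$. For $\alpha>1$ we put $\zeta=H_\infty$.

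The first tool is a counting bound. Let the site $s$ have connectivity $k$ at time $t_1$, and fix numbers $z_u>0$. The conditional probability that its next $j$ links all arrive by time $t_2\le\infty$, at steps with $Z_u\ge z_u$, is at most
\begin{equation}\label{count}
[k(k+1)\cdots(k+j-1)]^\epsilon\sum_{t_1<u_1<\dots<u_j\le t_2}\ \prod_{i=1}^j\frac{(u_i-s)^{-\alpha}}{z_{u_i}} .
\end{equation}
To see this, fix the steps $u_i$ and condition successively on the history before each of them. The sum is at most $[\sum_u(u-s)^{-\alpha}/z_u]^j/j!$. For $\alpha>1$ we can do better, since
\[
\sum_{\tau_1<\dots<\tau_j}(\tau_1\cdots\tau_j)^{-\alpha}\le x^{-j}\prod_{\tau\ge1}(1+x\tau^{-\alpha})\le x^{-j}\exp(Cx^{1/\alpha}).
\]
Taking $x=j^\alpha$, we get
\begin{equation}\label{fact}
\Pr[\text{the first $j$ links of $s$ arrive at steps with } Z_u\ge z]\le (Cj^{\epsilon-\alpha}/z)^j .
\end{equation}

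The second tool is a variant of Rubin's exponential embedding \cite{davis}, which was applied to networks without aging in Ref.~\cite{os}. Give each site $s$ independent exponential thresholds $a_{s,1},a_{s,2},\dots$, where $a_{s,j}$ has rate $j^\epsilon$. Give it also a clock that runs at speed $(u-s)^{-\alpha}$ during step $u$. A step ends when some clock reaches the next partial sum of its thresholds, and that site receives the link. Since exponential variables have no memory, this generates our network. If $h_u$ is the duration of step $u$, the variables $\xi_u=Z_uh_u$ are independent exponentials of mean one, and
\begin{equation}\label{clock}
k_s(t)>j\iff a_{s,1}+\dots+a_{s,j}\le\Lambda_s(t)\equiv\sum_{u=s+1}^t(u-s)^{-\alpha}h_u .
\end{equation}
For $\epsilon>1$ the sums $T_s=\sum_ja_{s,j}$ are finite and independent. We have $\Lambda_s(\infty)\le T_s$, with equality for a hub.

We begin with (iii). Put $q^4=1+2^{-\alpha}$ and $\mu_m=\sum_{\tau\ge m}\tau^{-\alpha}$. Choose an integer $r$ such that $\sum_{j=m}^{rm}j^{-\alpha}\ge\mu_m/q$ for all $m$. It is enough to consider $m=\lfloor k/r\rfloor\ge2$. A site that exceeds $k$ passes its thresholds $m,\dots,rm$ at ages $\tau\ge m$. Since $Z_u\ge q^4$ for $u\ge2$, and $k^\delta\le q$, this requires
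\[
q^{-1}\sum_{j=m}^{rm}j^{-\alpha}\,(j^\epsilon a_{s,j})\le q^{-4}\sum_{\tau\ge m}\tau^{-\alpha}\xi_{s+\tau}.
\]
Each sum consists of independent exponentials of mean one with coefficients at most $C\mu_m/m$. The mean of the left side is at least $q^{-2}\mu_m$, and that of the right side is $q^{-4}\mu_m$. By Bernstein's inequality, each side reaches $q^{-3}\mu_m$ with probability at most $e^{-cm}$. This proves Eq.~(\ref{meta}).

We turn to (ii), first for $\alpha>1$. The upper bounds on $P_>$ are Eq.~(\ref{fact}) with $z=1$ and Eq.~(\ref{meta}). They hold uniformly in $s$, so there is no hub and $\langle Z_u\rangle\le C$. Thus $Z_{s+1}\le2C$ with probability at least $1/2$. As long as $s$ takes all new links, the other sites then weigh at most $2C+\zeta$. So $s$ takes the next $k$ links with probability at least $c^k(k!)^{\epsilon-\alpha}$, which gives the lower bounds.

Now let $\alpha\le1$ and $\epsilon\le1$. At late steps a fixed site weighs at most $u^{1-\alpha}$ and the others weigh at least $cu^{1-\alpha}$, which excludes condensation. The $n$ youngest sites have total connectivity at most $2n$. Summation by parts then gives $Z_u\le2H_u$ for $\alpha\ge0$, while $Z_u\le2u^{1-\alpha}$ for $\alpha<0$.

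For $\alpha=1$ it follows that $1/3\le\Lambda_s(t)\le2$ w.h.p., if $s/t$ stays away from $0$ and $1$. Hence $F_k(1/3)\le P_>(k)\le F_k(2)$, where $F_k(x)=\Pr[a_{s,1}+\dots+a_{s,k}\le x]$. For $\epsilon=1$, $F_k(x)=(1-e^{-x})^k$. For $\epsilon<1$, integration over the simplex gives $F_k(x)=(k!)^{\epsilon-1}x^ke^{O(k^\epsilon)}$.

For $\alpha<1$ we have $Z_u=\Theta(u^{1-\alpha})$, so that, for $s\ge1$,
\[
c\ln(t/s)-C\le\sum_{u=s+1}^t(u-s)^{-\alpha}/Z_u\le C\ln(t/s)+C .
\]
If $\epsilon<1$, Eq.~(\ref{count}) gives $\Pr[k_s(t)>k]\le e^{-k}$ unless $s/t\le C\exp(-ck^{1-\epsilon})$. If $\epsilon=1$, we simply use $P_>(k)\le2/k$. For the lower bounds, put $\phi_k=\sum_{i\le k}i^{-\epsilon}$. The conditional mean increment of $\phi_{k_s-1}$ at step $u$ is $(u-s)^{-\alpha}/Z_u$. Stopping when $k_s$ exceeds $k$, we obtain
\[
[c\ln(t/s)-C]\,\Pr[k_s(t)\le k]\le\phi_k .
\]
Therefore each site with $1\le s\le te^{-C\phi_k}$ exceeds $k$ with probability at least $1/2$. This completes (ii).

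The remaining arguments prove (i), so from now on $\delta>0$. Splitting the sum at $u=2s$ gives
\begin{equation}\label{bsum}
\sum_{u>s}b_{su}=\Theta(H_ss^{\alpha-\epsilon})\le Cs^{-\delta}\ln s\qquad(s\ge2).
\end{equation}
We need several auxiliary statements.

(A) {\it Almost surely there is at most one hub.}

Given the history of the clocks up to the end of step $t$, the remainders $R_s=T_s-\Lambda_s(t)$ are independent. Each is a sum of independent exponentials with rates $j^\epsilon$, $j\ge k_s(t)$. Fix two sites and label them so that $k=k_s(t)\le k_{s'}(t)$. After step $t$ the ratio of their clock speeds is $1+O(1/t)$. If both are hubs, then $|R_s-R_{s'}|\le CR_{s'}/t$.

The density of $R_s$ is log-concave, and such a density never exceeds the inverse standard deviation \cite{lv}, which here is at most $Ck^{\epsilon-1/2}$. The conditional mean of $R_{s'}$ is at most $Ck^{1-\epsilon}$. So the event has conditional probability at most $Ck^{1/2}/t\le Ct^{-1/2}$. Letting $t\to\infty$ proves (A).

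Next we reduce condensation to two properties of the first $t$ sites. Let $t$ be large and even, put $\ell=\lceil\ln t\rceil$, and define $\nu$ by $\nu^{\epsilon-1}=t^\delta\ell^{-2\epsilon-2}$. Let ${\cal A}$ be the set of sites $s\le t$ with $k_s(\infty)>\ell^2$.

(B) {\it Suppose that}
\begin{equation}\label{seed}
|{\cal A}|\le\nu\ \ \text{w.h.p.},\qquad\sum_{s\le t}\big\langle\min\{k_s(\infty)-1,\ell^2\}\big\rangle=o(t).
\end{equation}
{\it Then almost surely the network condenses, $Z_u/u^{\epsilon-\alpha}\to1$, and $N_j$ is bounded for $j\delta>1$.}

Put $z_u=2^{-|\alpha|}24^{-\epsilon}\nu^{1-\epsilon}u^{\epsilon-\alpha}$, and let $\sigma$ be the first step $u>t$ with $Z_u<z_u$. By Eqs.~(\ref{count}) and (\ref{bsum}), a site $s>t$ exceeds $\ell^2$ before step $\sigma$ with probability at most $[C\ell^{-1}(t/s)^{\delta/2}]^{\ell^2}$. Summing over $s$, we see that w.h.p. no such site does.

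At a step $t<u<\sigma$, the link goes to a site of connectivity at most $\ell^2$ with probability at most $\ell^{2\epsilon}H_u/z_u\le C/\ell$. By Chernoff's bound, w.h.p. there are at most $(v-t)/2+t/8$ such links in $(t,v]$, simultaneously for all $t<v<\sigma$. By Eq.~(\ref{seed}), ${\cal A}$ receives at least half of the first $t/2$ links w.h.p.

On these events ${\cal A}$ holds at least $v/8$ links at every time $t/2\le v<\sigma$. Suppose that $\sigma<\infty$ and take $v=\lfloor\sigma/2\rfloor$. At step $\sigma$ the sites $s\le v$ have ages between $\sigma/2$ and $\sigma$. H\"older's inequality gives
\[
Z_\sigma\ge2^{-|\alpha|}\sigma^{-\alpha}\nu^{1-\epsilon}(v/8)^\epsilon\ge z_\sigma,
\]
a contradiction. So $\sigma=\infty$ w.h.p. The event $\inf_uZ_u/u^{\epsilon-\alpha}>0$ does not depend on $t$, and therefore has probability one.

Now apply Eqs.~(\ref{count}) and (\ref{bsum}) with $z_u=cu^{\epsilon-\alpha}$, for arbitrarily small $c$. If $j\delta>1$, the Borel--Cantelli lemma shows that only finitely many sites ever exceed $j$. The other sites receive $o(t)$ links, because $j^\epsilon H_u/Z_u\to0$. By (A), all but finitely many of the remaining links go to one site. Its weight is asymptotic to $u^{\epsilon-\alpha}$, and the other sites weigh $O(H_u)$. This proves (B).

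Let us check Eq.~(\ref{seed}) for $\alpha\le1$. The idea is that sites of nearly equal age have comparable clocks, so one site with a small $T_s$ restricts all of them. Put $d=\lfloor\exp\sqrt{\ln s}\rfloor$. For $s-d\le s'<s$ and $u>s+d$ we have $(u-s)^{-\alpha}\le2(u-s')^{-\alpha}$. Hence
\begin{equation}\label{neigh}
\Lambda_s(\infty)\le\frac1{H_s}\sum_{\tau\le d}\tau^{-\alpha}\xi_{s+\tau}+2\min_{s-d\le s'<s}T_{s'} .
\end{equation}
The $p$th moment of the first term is at most $p!\,(H_d/H_s)^p\le C_p(\ln s)^{-p/2}$.

For the second term, take a small $x$ and choose $m\le Cx^{-1/(\epsilon-1)}$ with $\sum_{j>m}j^{-\epsilon}\le x/4$. Require each of the first $m$ thresholds to be below $x/(2m)$, and the sum of the rest to be below $x/2$. This gives
\[
\Pr[T_{s'}\le x]\ge\tfrac12\,[x/(4m)]^m\ge\exp\big(-x^{-2/(\epsilon-1)}\big).
\]
For $x=(\ln s)^{-(\epsilon-1)/8}$, the minimum in Eq.~(\ref{neigh}) therefore exceeds $x$ with probability at most $\exp[-d\,e^{-(\ln s)^{1/4}}]$.

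Put $\rho=\min\{1/4,(\epsilon-1)/8\}$. We have shown that $\Lambda_s(\infty)\le3(\ln s)^{-\rho}$, except with a probability smaller than any power of $1/\ln s$. By Eq.~(\ref{clock}),
\[
\Pr[k_s(\infty)>j]\le C_j(\ln s)^{-\rho j}\qquad\text{for every fixed } j .
\]
For large $j$, Markov's inequality gives the first part of Eq.~(\ref{seed}), since here $\nu$ is $t$ divided by a fixed power of $\ell$. The second part follows because its terms are at most $j\Pr[k_s(\infty)>1]+\ell^2\Pr[k_s(\infty)>j]$.

The case $\alpha>1$, where $\delta=\epsilon-\alpha$, is harder. One has to exclude an endless succession of temporary leaders. Let $\pi_u$ be the conditional probability, given the network at time $u$, that the site $u$ becomes a hub. Statement (A) gives the sum rule
\begin{equation}\label{rule}
\sum_u\langle\pi_u\rangle\le1 .
\end{equation}
We shall show that reaching a connectivity equal to a large multiple of $\ln t$ is hardly more probable than becoming the hub. Equation (\ref{rule}) then limits the number of sites that do so. We shall use twice that one link raises a weight $w=k^\epsilon\tau^{-\alpha}$ by at most
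\begin{equation}\label{jump}
2^\epsilon w/k=2^\epsilon w^{1-1/\epsilon}\tau^{-\alpha/\epsilon}.
\end{equation}

(C) {\it There is $\eta_0\in(0,1)$ with the following property. Suppose that at some step a site has age $n_0\ge2$ and connectivity at least $n_0/2$, and the other sites weigh at most $\eta_0n_0^\delta$. Then it becomes a hub with conditional probability at least $1/2$.}

The youngest site has weight one, so $n_0\ge\eta_0^{-1/\delta}$ is large when $\eta_0$ is small. Label the steps by the age $n\ge n_0$ of our site. Let $W_n$ be the weight of those other sites that already compete at step $n_0$. Fix a small $\eta_1$ and an integer $J>1/\delta$. Stop at the first step at which (a) our site has $k<n/4$, or (b) a site added later has $k>J$, or (c) $W_n>\eta_1n^\delta$.

Before the stop our site weighs at least $4^{-\epsilon}n^\delta$, and the others weigh at most $\eta_1n^\delta+J^\epsilon\zeta\le4^{-\epsilon}n^\delta$. So it takes each link with probability at least $1/2$, and a stop of type (a) has probability at most $Ce^{-cn_0}$. By Eq.~(\ref{fact}), a stop of type (b) has probability at most $C\sum_{n\ge n_0}n^{-J\delta}$.

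Consider a site of age $\tau$ counted in $W_n$. By Eq.~(\ref{jump}), one step before the stop multiplies its weight, on average, by at most
\[
\big(1+8^\epsilon\eta_1^{1-1/\epsilon}\,n^{-\delta/\epsilon}\tau^{-\alpha/\epsilon}\big)(1+1/\tau)^{-\alpha}.
\]
Since $\delta/\epsilon+\alpha/\epsilon=1$, we have $n^{-\delta/\epsilon}\tau^{-\alpha/\epsilon}\le1/\min(n,\tau)$. For small $\eta_1$ the factor is therefore at most $1$ if $\tau\le n$, and at most $(1+1/n)^\delta$ if $\tau>n$. Thus the stopped process $W_n/n^\delta$ is a supermartingale, and a stop of type (c) has probability at most $\eta_0/\eta_1$. Taking $\eta_0$ small proves (C).

A first consequence is
\begin{equation}\label{crude}
\pi_u\ge\exp\big(-C_0Z_{u+1}^{1/\delta}\big).
\end{equation}
Indeed, let $n_0=\lceil((Z_{u+1}+\zeta)/\eta_0)^{1/\delta}\rceil$. While the site $u$ takes all new links, the others weigh at most $Z_{u+1}+\zeta\le\eta_0n_0^\delta$. So it takes the next $n_0-1$ links with probability at least $\prod_{n<n_0}\frac12(n/n_0)^\delta\ge e^{-Cn_0}$, and then (C) applies.

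We need a sharper comparison, and we first derive it for one site in a constant background $z$. This site starts with $k=\tau=1$ and takes each link with probability $w/(w+z)$, where $w=k^\epsilon\tau^{-\alpha}$. Denote its law by $Q_z$, and let $Q_z(n)$ be the probability that $k\ge n/2$ at age $n$.

(D) {\it Fix $\eta>0$ and $0<y_1<y_2$. There is an integer $A\ge3$ such that, for all sufficiently large integers $A'$ and all $z\in[y_1\ell^\delta,y_2\ell^\delta]$,}
\begin{equation}\label{tilt}
Q_z[k(\infty)>A\ell]\le Ce^{\eta\ell}Q_z(A'\ell)+2e^{-3\ell}.
\end{equation}

Put $K=A\ell$. Fix $p$ and $D$ with $\max(\alpha/\epsilon,2/3)<p<D/(D+1)$. Say that the site {\it takes off} if at some step $k\le K$ and $w\ge Dz$. At the first such step its age satisfies $\tau\le[K^\epsilon/(Dz)]^{1/\alpha}\le A'\ell/4$, if $A'$ is large.

The function $(k+pm)^\epsilon(\tau+m)^{-\alpha}$ increases with $m$, because $k\le\tau$ and $\epsilon p>\alpha$. So, as long as the site has gained at least $pm$ links in the $m$ steps since take-off, it takes the next link with probability at least $D/(D+1)>p$. By comparison with independent trials, this continues forever with probability at least $c$. In that case $k\ge A'\ell/2$ at age $A'\ell$. Hence
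\begin{equation}\label{off}
Q_z[\text{take-off}]\le C\,Q_z(A'\ell).
\end{equation}

Represent the links that miss the site by a Poisson process $\Pi(\theta)$ of rate $z$. The $j$th link then arrives at the instant $\theta_j$ defined by $\theta_0=0$ and
\begin{equation}\label{theta}
\int_{\theta_{j-1}}^{\theta_j}[j+\Pi(\theta)]^{-\alpha}d\theta=a_j ,
\end{equation}
where the $a_j$ are independent exponentials with rates $j^\epsilon$. It arrives at age $\tau_j=j+\Pi(\theta_j)$, or never if there is no solution. Except with probability $2e^{-3\ell}$,
\begin{equation}\label{SG}
S\equiv\sum_{\ell<j\le2\ell}a_j\ge2^{-\epsilon}e^{-4}\ell^{1-\epsilon},\qquad
G\equiv\int_0^\infty[K+\Pi(\theta)]^{-\alpha}d\theta\le\frac{CK^{1-\alpha}}z ,
\end{equation}
with $C$ independent of $A$. For the first inequality, note that a sum of $\ell$ exponentials of mean one is below $x\ell$ with probability at most $(ex)^\ell$. For the second, $zG$ is a sum of such exponentials with coefficients $(K+m)^{-\alpha}$, $m\ge0$, so that $\langle\exp(K^\alpha zG/2)\rangle\le e^{CK}$.

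Now multiply the thresholds $a_j$ with $\ell<j\le2\ell$ by $\lambda\in[e^{-\eta},1]$. Suppose that Eq.~(\ref{SG}) holds and that $\theta_K<\infty$ at $\lambda=1$. We claim that the site takes off at $\lambda=e^{-\eta}$, provided that $A$ is large.

For $j\le K$ the $\theta_j$ are continuous, piecewise linear, nondecreasing functions of $\lambda$. If the claim fails, then $\tau_j\ge[j^\epsilon/(Dz)]^{1/\alpha}$ for all $j\le K$ and all $\lambda$ in the interval. Hence
\[
\sum_{\ell<j\le K}1/\tau_j\le C(Dz)^{1/\alpha}\ell^{-\delta/\alpha}\le C,
\]
independently of $A$. Put $v_j=\tau_j^{-\alpha}\,d\theta_j/d\lambda$, which vanishes for $j\le\ell$. Differentiating Eq.~(\ref{theta}), we find for $j>\ell$ and almost all $\lambda$
\[
v_j=(1+1/\tau_{j-1})^{-\alpha}v_{j-1}+a_j{\bf 1}_{\{j\le2\ell\}} .
\]
So $v_K\ge cS$, with $c$ independent of $A$. On the other hand, the change of variable $\theta=\theta_K(\lambda)$ gives $\int v_K\,d\lambda\le G$. With Eq.~(\ref{SG}), this means
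\[
c(1-e^{-\eta})\,\ell^{1-\epsilon}\le CA^{1-\alpha}\ell^{1-\epsilon}/y_1,
\]
which is false for large $A$. The claim follows.

At $\lambda=e^{-\eta}$ the joint density of the modified thresholds is at most $e^{\eta\ell}$ times the original one. Hence $Q_z[k(\infty)>K]\le e^{\eta\ell}Q_z[\text{take-off}]+2e^{-3\ell}$. Together with Eq.~(\ref{off}), this proves (D).

Let us transfer this estimate to the network. Fix $0<\eta<\delta/[3(\epsilon-1)]$ and integers $B>2\epsilon/(\alpha-1)$ and $J>(B+3)/\delta$. Put
\[
M=\ell^B,\qquad L=2\ell^2M,\qquad z_0=(\eta\ell/C_0)^\delta .
\]
Note that $\ell^{2\epsilon}M^{1-\alpha}\to0$. Call a step {\it low} if $Z_u<z_0$. By Eqs.~(\ref{rule}) and (\ref{crude}), the mean number of low steps in the whole history is at most $e^{\eta\ell}$.

Define $y_1$ by $y_1\ell^\delta=z_0/2$. Choose $y_2>y_1$ so large that the right side of Eq.~(\ref{fact}), with $j=\ell$ and $z=y_2\ell^\delta$, is at most $e^{-3\ell}$. Take $A$ and $A'$ from (D), with $\eta_0A'^\delta\ge2y_2$. Call a site $s$ {\it large} if $k_s(s+M)>A\ell$, and {\it small} if $k_s(s+M)\le J$. Call a time $u$ {\it quiet} if step $u+1$ is not low, the $M$ youngest sites have $k\le J$, and the $\ell L$ youngest sites have $k\le\ell^2$.

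(E) {\it For large $t$, if $u$ is quiet and $u<s\le u+L$, then, given the network at time $u$, the site $s$ is large with probability at most $e^{2\eta\ell}\pi_u+2e^{-3\ell}$.}

Call the sites up to $u-\ell L$ old. The other sites weigh at most $J^\epsilon\zeta+C\ell^{2\epsilon}M^{1-\alpha}\le C$ at step $u+1$. So, throughout the next $2L$ steps, the old sites weigh at least
\[
z\equiv(Z_{u+1}-C)(1+2/\ell)^{-\alpha}=[1-o(1)]Z_{u+1}\ge z_0/2 .
\]
Couple the site $s$ with the process $Q_z$. Up to age $M$, whenever their connectivities coincide, $s$ has the smaller chance to take the link. So $s$ is large with probability at most $Q_z[k(\infty)>A\ell]$. If $z>y_2\ell^\delta$, this is at most $e^{-3\ell}$ by Eq.~(\ref{fact}), which holds for $Q_z$ too.

Otherwise, follow the site $u$ up to age $A'\ell$, and keep only the histories in which every link goes to $u$ or to an old site. By Eq.~(\ref{jump}), one link multiplies the weight of the old sites by at most $1+2^\epsilon M^{-\alpha/\epsilon}\le1+2^\epsilon\ell^{-2}$. So their weight remains $[1+o(1)]z$. The sites that are neither old nor $u$ weigh $O(1)=o(z)$.

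At each step, both allowed outcomes thus have at least $1-o(1)$ times their probabilities under $Q_z$, uniformly over these histories. At age $A'\ell$ the sites other than $u$ weigh at most $2z\le\eta_0(A'\ell)^\delta$. By (C), $\pi_u\ge e^{-o(\ell)}Q_z(A'\ell)$. Now Eq.~(\ref{tilt}) gives (E).

We can now check Eq.~(\ref{seed}) for $\alpha>1$. By Eq.~(\ref{count}) with $z_u=1$, a site that is not large gains $\ell$ links after age $M$ with probability at most $(C\ell^{2\epsilon}M^{1-\alpha})^\ell\le e^{-3\ell}$. So w.h.p. every site of ${\cal A}$ is large.

Let $n=M$ or $n=2\ell L$. W.h.p., every interval of $2n\ell^2$ steps in $[1,t]$ that has no low step contains $n$ consecutive small sites. To see this, divide the interval into $\ell^2$ blocks of length $2n$. Consider the event that a block has no low step and that one of its first $n$ sites is not small. It is decided within the block. By Eq.~(\ref{fact}) and the choice of $J$, its conditional probability is at most $Cnz_0^{-J}\le1/2$. So the statement fails with probability at most $t\,2^{-\ell^2}$.

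Assume these events and put $L'=4\ell^3L$. Take a large site $s\in(L',t]$ with no low step in $[s-L',s]$. The interval $[s-L',s)$ contains $2\ell L$ consecutive small sites. Let $s'\le s$ be the first large site after them. None of the $2\ell L$ sites before $s'$ is large, so their connectivities never exceed $\ell^2$. The interval $[s'-L,s')$ contains $M$ consecutive small sites, and the last of them is born at a quiet time $u$, with $u<s'\le u+L$.

Let $U$ be the number of pairs $(u,s')$ in which $u\le t$ is quiet and $s'\in(u,u+L]$ is large. Let $V$ be the number of low steps. We have shown that $|{\cal A}|\le(L'+1)(1+U+V)$ w.h.p. By (E) and the sum rule (\ref{rule}),
\[
\langle U\rangle\le L\,[e^{2\eta\ell}+2(t+1)e^{-3\ell}],\qquad\langle V\rangle\le e^{\eta\ell}.
\]
Therefore $|{\cal A}|\le t^{3\eta}\le\nu$ w.h.p.

For the second part of Eq.~(\ref{seed}), we count the first $\ell^2$ links of each site. Those arriving after age $M$ contribute at most $Ct\ell^{2\epsilon}M^{1-\alpha}$. Sites that meet a low step by age $M$ contribute at most $\ell^2Me^{\eta\ell}$. By Eq.~(\ref{fact}), the remaining links contribute at most $Ct(z_0^{-1}+\ell^2z_0^{-J})$. All three terms are $o(t)$. Thus (B) applies for every $\alpha$.

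It remains to find $N_j(t)$ for $j\delta\le1$. For large $s\le t/2$, the sum over the $u_i$ in Eq.~(\ref{I}) is $\Theta[(H_ss^{\alpha-\epsilon})^j]$. The upper bound, valid for all $s\ge2$, is Eq.~(\ref{bsum}), and the lower bound comes from $u_j\le2s$. This gives the stated order of $I_j(t)$. In particular $I_j(t)\to\infty$, and its increments are at most $CH_tt^{\alpha-\epsilon}\to0$.

Fix $t$ and a small $\eta>0$. Define $g_j(s,u)=1$ and, for $i=j,\dots,1$,
\begin{equation}\label{g}
g_{i-1}(s,u)=i^\epsilon\sum_{v=u+1}^tb_{sv}\,g_i(s,v).
\end{equation}
These functions do not increase with $u$. By Eq.~(\ref{bsum}), $g_{i-1}\le\eta g_i\le\eta$ for $s\ge s_0$, if $s_0$ is large. Let $u_{si}$ be the step at which $s$ receives its $i$th link, with $u_{s0}=s$. Let $X_i$ be the sum of $g_i(s,u_{si})$ over the sites $s\ge s_0$ with $u_{si}\le t$. Then $X_0=I_j(t)+O(1)$ and $X_j=N_j(t)+O(1)$.

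For $i\ge1$, each step adds to $X_i$ an amount between $0$ and $1$. The conditional means of these amounts add up to
\[
Y_i=\sum_{s\ge s_0}\ \sum_{u_{s,i-1}<u\le\min(u_{si},t)}i^\epsilon(u-s)^{-\alpha}g_i(s,u)/Z_u .
\]
As in Ref.~\cite{fr}, $\langle\exp[\lambda X_i-(e^\lambda-1)Y_i]\rangle\le1$ for real $\lambda$. Taking $\lambda=\pm\eta$, we obtain $|X_i-Y_i|\le\eta(Y_i+I_j)$, except with probability $2e^{-\eta^2I_j}$.

Suppose that $|Z_uu^{\alpha-\epsilon}-1|\le\eta$ for all $u>s_0$. By (B), the probability of this tends to one as $s_0\to\infty$. Replace $Z_u$ by $u^{\epsilon-\alpha}$ in $Y_i$. By Eq.~(\ref{g}) the inner sum telescopes, and we get
\[
Y_i=[1+O(\eta)]X_{i-1}+O(\eta)X_i .
\]
Induction on $i$ gives $X_j=[1+O(\eta)]I_j(t)$. The exceptional probabilities are summable along the times at which $I_j$ first passes $1,2,3,\dots$. Both $N_j$ and $I_j$ are nondecreasing, so the estimate extends to all large $t$. Letting $s_0\to\infty$ and then $\eta\to0$ completes the proof of (i).

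Let us compare these results with earlier ones. At $\alpha=0$, statement (i) reduces to the known sequence of transitions at $\epsilon=1+1/j$ \cite{krl,os,sv}. Aging leaves the whole sequence in place up to $\alpha=1$ and shifts it by $\alpha-1$ beyond that point. The threshold $\alpha=1$ of Ref.~\cite{dm} is thus the corner of the boundary of the condensed phase. At $\epsilon=0$ and $\alpha>1$, Eq.~(\ref{tails}) gives the decay $(k!)^{-\alpha}e^{O(k)}$, which is faster than the $1/k!$ quoted in Ref.~\cite{dkm}.

The point $\alpha=2.5$, $\epsilon=3$, reported as scale-free in Ref.~\cite{hs}, has $\delta=1/2$. There the network condenses, and only finitely many sites ever receive three links. Those simulations used at most $4000$ sites, and the delay in (iii) is a likely reason for the difference. The exponents measured for patents \cite{cs} have $\epsilon<\alpha$, so within the present model aging does prevent condensation.

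In summary, a reference network with the weight $k^\epsilon\tau^{-\alpha}$ condenses if and only if $\epsilon>\max(1,\alpha)$. In the condensed phase almost all sites have connectivity one, and there are further transitions at $\epsilon=\max(1,\alpha)+1/j$. Everywhere else, except on the half-line $\epsilon=1$, $\alpha<1$, the distribution of connectivities decays faster than any power.

Several questions are left open. We have bounded the time of condensation only from below. Is $\ln\ln t$ indeed of order $1/(\epsilon-\alpha)$ when the hub appears? What is the rate of the exponential decay on the line $\epsilon=\alpha$? Does the boundary move if each new site brings several links?

\end{document}
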